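\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal estimates for the Dyson--Taylor expansion]
{The Dyson--Taylor expansion for second order parabolic equations:
optimal estimates and divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dyson--Taylor expansion of the Green's function of a
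uniformly parabolic operator $\pa_t-L$ on $\RR^N$. We show that the terms
of order less than $r$ approximate the Green's function up to a Gaussian
times $(C\omega_r\sqrt{rt})^r$, where $\omega_r$ is an explicit H\"older
bound for the coefficients and $C$ is independent of $r$. For the
expansion centered at $z=x$ we prove the converse. If $r$ is not an
integer, the error is $O(t^{r/2})$ in the operator norm of $L^p$ if, and
only if, the coefficients of order $2,1,0$ belong to $C^r$, $C^{r-1}$,
$C^{r-2}$, and the best error constants determine $\omega_r$ up to a
bounded factor. This characterizes analytic and Gevrey coefficients by the
growth of the error constants. We also show that this expansion diverges
whenever the principal part of $L$ is not constant. If, in addition, the
coefficients are analytic, the error of its best truncation lies between
$e^{-C/t}$ and $e^{-c/t}$.
\end{abstract}

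\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

We determine how the error in the short-time Gaussian expansion of a
parabolic Green's function depends on the {\em order of the expansion} and
on the {\em regularity of the coefficients}. The operators that we
consider are
\begin{equation}\label{eq.L}
 L=\sum_{i,j=1}^N a_{ij}(x)\pa_i\pa_j+\sum_{k=1}^N b_k(x)\pa_k+a_0(x)
  =\sum_{|\alpha|\le2}a_\alpha(x)\pa^\alpha,\qquad x\in\RR^N,
\end{equation}
with real coefficients and $A=[a_{ij}]$ symmetric. Our standing assumption
is that
\begin{equation}\label{eq.structure}
 A(x)\xi\cdot\xi\ge\gamma|\xi|^2,\qquad
 \|a_\alpha\|_{C^\vartheta}\le M
\end{equation}
for some $\gamma,M>0$ and $\vartheta\in(0,1)$. All H\"older norms are
taken over $\RR^N$ and include the supremum norm. A constant that depends
only on $N,\gamma,\vartheta,M$ will be called {\em structural}. If the
coefficients have bounded derivatives of every order, we write
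$L\in\LL_\gamma$. The kernel of $e^{tL}$ is denoted by $\cG_t(x,y)$.

Constantinescu, Costanzino, Mazzucato, and Nistor \cite{CCMN} constructed
explicit approximations $\cG_t^{[\mu,z]}(x,y)$ of $\cG_t(x,y)$ of every
order $\mu\in\ZZ_+$ by expanding the coefficients at a point $z=z(x,y)$.
We recall the construction in Subsection \ref{sec.kernel}. The function
$z$ is called {\em admissible} if $z(x,x)=x$ and its derivatives of
positive order are bounded. Let
$W^{m,p}_a=e^{-a\langle x\rangle}W^{m,p}$, where
$\langle x\rangle=(1+|x|^2)^{1/2}$, and let $L^p_a=W^{0,p}_a$. The main
theorem of \cite{CCMN} states that, for $L\in\LL_\gamma$, $z$ admissible,
and $1<p<\infty$,
\begin{equation}\label{eq.CCMN}
 \|e^{tL}-\cG_t^{[\mu,z]}\|_{W^{m,p}_a\to W^{m+k,p}_a}
 \le C_\mu\,t^{(\mu+1-k)/2},\qquad 0<t\le1 .
\end{equation}
Cheng, Mazzucato, and Nistor \cite{CMN} extended \eqref{eq.CCMN} to
time-dependent coefficients. For $z=x$, Lorig, Pagliarani, and Pascucci
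\cite{LPP} proved a pointwise Gaussian bound of the same order, assuming
that all the coefficients, which may depend on time, are in $C^{\mu,1}$.
Related expansions of transition densities, with error bounds at each
fixed order, can be found in \cite{IB,Li}.

The constants in these results are not specified as functions of $\mu$. As
is pointed out in \cite{LPP}, such estimates say nothing about convergence
as $\mu\to\infty$. Nor do they tell us how many terms to use at a given
time. More is known for other expansions. A\"it-Sahalia \cite{Ait} proved
the convergence of a Hermite series in one dimension, after a change of
variables that makes $A$ constant. Harg\'e \cite{Harge} proved Borel
summability for the Laplacian with certain analytic potentials. Recently,
Li, Li, and Tang \cite{LLT} obtained local factorial upper bounds for the
coefficients of the geometric heat kernel expansion of an analytic metric.

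To state our results, we assign to each Taylor coefficient of $L$ a
{\em weight}:
\[
 J_{\alpha\beta}(x):=\frac{\pa^\beta a_\alpha(x)}{\beta!}
 \quad\text{has weight}\quad m(\alpha,\beta):=|\beta|+2-|\alpha| .
\]
Given $r\ge\vartheta$, we write $r=\mu+\theta$ with $\mu\in\ZZ_+$ and
$0<\theta\le1$. We let $\omega_r\in[1,\infty]$ be the least $\omega\ge1$
such that, for all $x$ and $y$,
\begin{equation}\label{eq.omega}
\begin{aligned}
 |J_{\alpha\beta}(x)|&\le\omega^{m(\alpha,\beta)}
   &&\text{if } 1\le m(\alpha,\beta)\le\mu,\\
 |J_{\alpha\beta}(x)-J_{\alpha\beta}(y)|&\le\omega^r|x-y|^\theta
   &&\text{if } m(\alpha,\beta)=\mu .
\end{aligned}
\end{equation}
Thus $\omega_r<\infty$ means that $A\in C^r$, $b\in C^{r-1}$, and
$a_0\in C^{r-2}$. Here a condition with exponent $\le0$ is void, and a
positive integer exponent $j$ stands for $C^{j-1,1}$. Our first result is
the following.

\begin{theorem}\label{thm.upper}
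Let $r=\mu+\theta\ge\vartheta$, $\omega_r<\infty$, and $\kappa\ge0$. For
$0<t\le1$ and all $x,y,z\in\RR^N$ with $|z-y|\le\kappa|x-y|$, we have
\begin{equation}\label{eq.upper}
 \big|\cG_t(x,y)-\cG_t^{[\mu,z]}(x,y)\big|
 \le\big(C\omega_r\sqrt{rt}\,\big)^r\;t^{-N/2}e^{-c|x-y|^2/t},
\end{equation}
where $C,c>0$ depend only on $N,\gamma,\vartheta,M$, and $\kappa$.
\end{theorem}

No smoothness of $z(x,y)$ is required. For measurable $z$, Young's
inequality turns \eqref{eq.upper} into the bound
$C_a(C\omega_r\sqrt{rt})^r$ for the error on $L^p_a$, $1\le p\le\infty$.

Our second result shows that both the hypothesis and the constant in
Theorem \ref{thm.upper} are the correct ones, {\em for each individual
operator}. We write $\|\cdot\|_p$ for the operator norm on $L^p(\RR^N)$
and introduce the best constants
\begin{equation}\label{eq.K}
 K_r:=\sup_{0<t\le1}t^{-r/2}\|e^{tL}-\cG_t^{[\mu,z]}\|_p,\qquad
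 W_r:=\max\Big\{1,\ \frac{K_\rho^{1/\rho}}{\sqrt\rho}\ :\
 \rho\in\{1,\dots,\mu\}\cup\{r\}\Big\}.
\end{equation}
In particular, $K_{\mu+1}$ is the best constant in \eqref{eq.CCMN} for
$m=k=a=0$.

\begin{theorem}\label{thm.inverse}
Let $r=\mu+\theta\ge\vartheta$ with $0<\theta<1$, let $1\le p\le\infty$,
and let $z=x$. Assume that the $J_{\alpha\beta}$ of weight at most $\mu$,
which enter the definition of $\cG_t^{[\mu,x]}$, are bounded and
continuous. Then $K_r<\infty$ if, and only if, $\omega_r<\infty$. Moreover,
\begin{equation}\label{eq.twosided}
 c\,\omega_r\le W_r\le C\,\omega_r,
\end{equation}
where $C,c>0$ depend only on $N,\gamma,\vartheta,M$, and $\theta$.
\end{theorem}

The equivalence can fail when $r$ is an integer (Example
\ref{ex.integer}), and the lower orders $\rho\le\mu$ cannot be omitted
from $W_r$ (Example \ref{ex.gauge}).

We say that $L$ is of {\em Gevrey class} $\sigma\ge1$ if
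$\|\pa^\beta a_\alpha\|_\infty\le C^{|\beta|+1}\beta!^\sigma$ for all
$\alpha,\beta$, and that $L$ is {\em analytic} if this holds with
$\sigma=1$. For these operators we obtain the growth of $C_\mu$ in
\eqref{eq.CCMN}.

\begin{corollary}\label{cor.Gevrey}
Let $L\in\LL_\gamma$ and $\sigma\ge1$.
\begin{enumerate}[(i)]
\item Assume that $L$ is of Gevrey class $\sigma$. Let $z$ be admissible,
$1<p<\infty$, $a\in\RR$, and $m,k\in\ZZ_+$. Then there is $C$ such that,
for all $n\ge1$ and $0<t\le1$,
\begin{equation}\label{eq.Gevrey}
 \|e^{tL}-\cG_t^{[n-1,z]}\|_{W^{m,p}_a\to W^{m+k,p}_a}
 \le C^n\,n!^{\,\sigma-1/2}\,t^{(n-k)/2}.
\end{equation}
For $n=\lceil\eps t^{-1/(2\sigma-1)}\rceil$, with $\eps>0$ small and
fixed, the error is $O\big(\exp(-ct^{-1/(2\sigma-1)})\big)$.
\item Conversely, if \eqref{eq.Gevrey} holds for $z=x$, $m=k=a=0$, and
one $p\in[1,\infty]$, then $L$ is of Gevrey class $\sigma$.
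\end{enumerate}
\end{corollary}

The factor $\sqrt{n!}$ remains in \eqref{eq.Gevrey} even for analytic
operators. Our last result shows that it is present as soon as $A$ is not
constant, however regular the coefficients may be.

\begin{theorem}\label{thm.lower}
Let $L\in\LL_\gamma$ have a non-constant matrix $A$, and let
$1\le p\le\infty$. The following statements hold with positive constants
independent of $n$, $\mu$, and $t$.
\begin{enumerate}[(i)]
\item Let $z$ be admissible. Assume either that $\pa_yz(x,x)$ is a scalar
matrix for each $x$, or that $A$ depends only on $x_1$. Then
$K_n\ge c^n\sqrt{n!}$ for all even $n\ge2$. If $z=x$, this holds for all
$n\ge1$.
\item We have $\|\cG_t^{[\mu,x]}\|_p\ge t^N(c\sqrt{\mu t})^\mu$ for
$\mu\ge1$ and $0<t\le1$. Hence the expansion diverges in operator norm for
every such $t$.
\item For all sufficiently small $t$,
$\ \inf_{\mu\ge0}\|e^{tL}-\cG_t^{[\mu,x]}\|_p\ge e^{-C/t}$.
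\end{enumerate}
\end{theorem}

Part (i) covers every center $z=\lambda x+(1-\lambda)y$. It also shows
that no admissible $z$ improves \eqref{eq.Gevrey} on the whole class of
analytic operators. For {\em every} analytic $L$ with non-constant $A$,
and for $z=x$, Theorems \ref{thm.upper} and \ref{thm.lower} give
\[
 c^n\sqrt{n!}\le K_n\le C^n\sqrt{n!},\qquad
 e^{-C/t}\le\inf_{\mu\ge0}\|e^{tL}-\cG_t^{[\mu,x]}\|_p\le e^{-c/t}
 \quad(t\text{ small}).
\]
If only the lower order coefficients vary, the expansion may converge
(Example \ref{ex.gauge}). We have not proved Theorem \ref{thm.inverse} or
Theorem \ref{thm.lower}(ii),(iii) for centers other than $z=x$, and we do
not consider time-dependent coefficients.

Several classical ideas enter the proofs. The treatment of the center
$z=y$ is a higher order version of Levi's parametrix method
\cite{Friedman}; Duhamel's formula and Gaussian bounds are used for the
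same purpose in \cite{LPP}. The proof of Theorem \ref{thm.inverse} adapts
the description of H\"older spaces by differences of a semigroup \cite{BB}
and the theorem on elliptic iterates of Kotake and Narasimhan \cite{KN}.
In our case the functions whose regularity is sought are the coefficients
of the operator itself, so the problem is nonlinear.

The paper is organized as follows. Section \ref{sec.prelim} collects known
estimates and two lemmas on integral operators. In Section \ref{sec.terms}
we estimate the terms of the expansion and describe their dependence on
the center. Section \ref{sec.error} contains the upper bounds for the
error, and Section \ref{sec.inverse} their converse. The lower bounds and
the two examples are in Section \ref{sec.lower}.

\subsection{The approximation kernel}\label{sec.kernel}
For fixed $z\in\RR^N$, let
\[
 L^z_m:=\sum_{m(\alpha,\beta)=m}J_{\alpha\beta}(z)(x-z)^\beta\pa_x^\alpha,
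\]
so that $L_0^z=\sum a_{ij}(z)\pa_i\pa_j$. We define $u^z_\ell(t,x,y)$ by
\begin{equation}\label{eq.u}
 (\pa_t-L_0^z)u_\ell^z=\sum_{m=1}^\ell L^z_mu^z_{\ell-m},\qquad
 u_0^z|_{t=0}=\delta_y,\qquad u_\ell^z|_{t=0}=0\quad(\ell\ge1).
\end{equation}
After a Fourier transform in $w=x-y$, this is a triangular system of
ordinary differential equations in $t$. Its solution consists of
polynomials in $(t,\xi,y-z)$ times $e^{-tA(z)\xi\cdot\xi}$. Solving it by
Duhamel's formula produces the time-ordered integrals $\Lambda_z^\ell$ of
\cite{CCMN}:
\begin{equation}\label{eq.homog}
 u^z_\ell(t,x,y)=t^{(\ell-N)/2}\Lambda^\ell_z
 \big(z+t^{-1/2}(x-z),\,z+t^{-1/2}(y-z)\big).
\end{equation}
The approximation kernel is
\[
 \cG_t^{[\mu,z]}(x,y):=\sum_{\ell=0}^\mu u^z_\ell(t,x,y),
\]
where $z=z(x,y)$ is substituted after \eqref{eq.u} has been solved. Note
that $u_\ell^z$ involves only the numbers $J_{\alpha\beta}(z)$ of weight
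at most $\ell$.

\section{Preliminaries}\label{sec.prelim}

In this section we fix the notation and state the known results that we
use. Constants $C,c>0$ are structural unless otherwise indicated, and they
never depend on $t$ or on the order of the expansion. We always assume
that $0<t\le1$, and we set $0^0=1$. We write
\[
 \Gamma_t(w):=t^{-N/2}e^{-c|w|^2/t},
\]
where $c$ may decrease from one occurrence to the next. With this
convention,
\begin{equation}\label{eq.absorb}
 |w|^q\,\Gamma_t(w)\le(Cqt)^{q/2}\,\Gamma_t(w)\quad(q\ge0),\qquad
 \Gamma_{t-\tau}*\Gamma_\tau\le C\,\Gamma_t .
\end{equation}
The mean value theorem and \eqref{eq.omega} give
$\omega_j\le C\omega_r$ for $j=1,\dots,\mu$, and
\begin{equation}\label{eq.holder}
 |J_{\alpha\beta}(x)-J_{\alpha\beta}(y)|
 \le C(\mu+1)\,\omega_r^{m(\alpha,\beta)}\big(\omega_r|x-y|\big)^\theta,
 \qquad m(\alpha,\beta)\le\mu .
\end{equation}
(For $\omega_r|x-y|\ge1$, use the bound on $|J_{\alpha\beta}|$.)

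\subsection{Classical estimates}
Under \eqref{eq.structure}, the Green's function is continuous for $t>0$,
represents the bounded classical solutions of the Cauchy problem, and
satisfies \cite[Chapters 1 and 9]{Friedman}
\begin{equation}\label{eq.gauss}
 |\pa_x^\nu\cG_t(x,y)|\le Ct^{-|\nu|/2}\,\Gamma_t(x-y),\qquad|\nu|\le2 .
\end{equation}
We use Schauder's theorem \cite[Chapter 6]{GT} in the following form. If
$0<\theta<1$, $A\in C^\theta$, and $f$ has bounded continuous derivatives
up to order two, then
\begin{equation}\label{eq.schauder}
 \|f\|_{C^{2+\theta}}\le C\Big(\Big\|\sum a_{ij}\pa_i\pa_jf\Big\|_{C^\theta}
 +\|f\|_\infty\Big).
\end{equation}
Here $C$ depends on $N,\gamma,\|A\|_{C^\theta}$, and $\theta$, and is
locally bounded in $\theta\in(0,1)$.

For $L\in\LL_\gamma$ we need three more facts, with constants depending on
$L$. First, for $1<p<\infty$ \cite[Section 2.1]{CCMN},
\begin{equation}\label{eq.mapping}
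 \|e^{tL}\|_{W^{m,p}_a\to W^{m+k,p}_a}\le Ct^{-k/2}.
\end{equation}
Next, let $g_x(w):=A(x)^{-1}w\cdot w$, and let $d$ be the distance of this
Riemannian metric. There are smooth functions $v_j$, with
$v_0(x,x)=\det(4\pi A(x))^{-1/2}$, such that
\begin{equation}\label{eq.MP}
 \cG_t(x,y)=t^{-N/2}e^{-d(x,y)^2/4t}\sum_{j<n}t^jv_j(x,y)+O(t^{n-N/2})
\end{equation}
for every $n$, locally uniformly near the diagonal \cite{BGV,Mol}.
Finally, Varadhan's formula
\begin{equation}\label{eq.Var}
 \lim_{t\to0}4t\log\cG_t(x,y)=-d(x,y)^2
\end{equation}
holds uniformly on compact sets; see \cite{Var}, and \cite{Mol,NS} for
operators with lower order terms.

We also use the inequalities of Chebyshev and Markov, applied on lines. If
$P$ is a polynomial on $\RR^N$ of degree at most $n$, $P^{(n)}$ is its
homogeneous part of degree $n$, and $\lambda\ge1$, then
\begin{equation}\label{eq.cheb}
 \sup_{|w|=R}|P^{(n)}(w)|\le2^n\sup_{B(x,R)}|P|,\qquad
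 \sup_{B(x,\lambda R)}\big(|P|+R|\nabla P|\big)
 \le(C\lambda)^n\sup_{B(x,R)}|P| .
\end{equation}

\subsection{Kernels and operator norms}
The next two lemmas allow us to treat all $1\le p\le\infty$ at once. We
denote an operator and its kernel by the same letter, and we set
\[
 E^\beta(x):=\int E(x,y)(y-x)^\beta\,dy,\qquad
 |f|_t:=\sup_{x_0}\ t^{-N/2}\int_{B(x_0,\sqrt t)}|f(x)|\,dx .
\]
A covering argument shows that $|f|_t$ and $|f|_s$ are comparable when $t$
and $s$ are, and that $\Gamma_t*|f|\le C|f|_t$.

\begin{lemma}\label{lem.moment}
If $|E(x,y)|\le H\,\Gamma_t(x-y)$ and $|\beta|\le2$, then
$|E^\beta|_t\le Ct^{|\beta|/2}\big(H\|E\|_p\big)^{1/2}$.
\end{lemma}

\begin{proof}
By translation and dilation we may take $t=1$ and $x_0=0$. Let $R\ge1$.
We expand $(y-x)^\beta$ in powers of $y$ and apply $E$ to the functions
$y^\eta1_{\{|y|\le R\}}$. On $\{|y|>R\}$ we use the Gaussian bound. This
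gives
\[
 \int_{B(0,1)}|E^\beta|\,dx\le C\big(R^{N+2}\|E\|_p+R^{-N-2}H\big).
\]
The same inequality holds for $0<R<1$, because $|E^\beta|\le CH$. It
remains to minimize over $R$.
\end{proof}

\begin{lemma}\label{lem.test}
Let $E$ be a continuous real kernel and $U$ a ball. The constants $c$
below depend on $U$.
\begin{enumerate}[(i)]
\item Let $0<\delta\le1\le R$. Assume that, for each $x\in U$, we have
$|E(x,\cdot)|\ge h$ on some ball of radius $\delta$ with center in
$B(0,R)$. Then $\|E\|_p\ge c\,h\,(\delta^2/R)^N$.
\item Let $n\ge1$. Assume that $E(x,x-w)=P_x(w)e^{-Q_x(w)/t}$ for
$x\in U$, where $|Q_x(w)|\le C|w|^2$ and $P_x$ is a polynomial of degree
at most $3n$ with $\sup_{|w|\le\sqrt{nt}}|P_x|\ge h$. Then
$\|E\|_p\ge c^nt^Nh$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|U|\le1$. Cover $B(0,R)$ by $C(R/\delta)^N$ cubes of
diameter $\delta$. Each ball in (i) contains one of them. Hence there is a
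cube $Q$ such that $|E(x,\cdot)|\ge h$ on $Q$ for all $x$ in a subset of
$U$ of measure at least $c(\delta/R)^N$. For these $x$, the function
$E(x,\cdot)$ has constant sign on $Q$. Applying $E$ to $1_Q$ proves (i).

In (ii), \eqref{eq.cheb} shows that $|P_x|\ge h/2$ within distance
$c^n\sqrt t$ of a maximum point of $|P_x|$ on $\{|w|\le\sqrt{nt}\}$. The
exponential factor is at least $c^n$ there. We apply (i) with
$R=C\sqrt n$.
\end{proof}

\section{Hermite expansions and change of center}\label{sec.terms}

The purpose of this section is to estimate the functions $u_\ell^z$ with
the correct dependence on $\ell$. We begin with the center $z=y$, and we
allow the Taylor coefficients to be complex so that Cauchy's inequalities
can be used later.

A {\em jet} is a finite family $J=(J_{\alpha\beta})$ of complex numbers.
We let $J(z)$ be the jet of $L$ at $z$, up to the weight required by the
context. The entries of weight zero of a jet determine a symmetric matrix
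$A_J$. We fix a structural $\eps_0\in(0,1]$ so small that
$\operatorname{Re}A_J\ge\gamma/2$ whenever these entries are within
$2\eps_0$ of those of some $J(z)$. We call such a jet
{\em $\omega$-bounded} if, in addition,
$|J_{\alpha\beta}|\le\omega^{m(\alpha,\beta)}$ for all entries of positive
weight. Let $\Phi_\ell[J](t,w)$ be the solution of \eqref{eq.u} with
$z=y=0$, $x=w$, and Taylor coefficients $J$. It is holomorphic in $J$, and
\[
 u_\ell^y(t,x,y)=\Phi_\ell(y;t,x-y),\qquad\text{where}\quad
 \Phi_\ell(z;t,w):=\Phi_\ell[J(z)](t,w).
\]

\begin{lemma}\label{lem.hermite}
If $J$ is $\omega$-bounded, then, for all $\ell$ and $\eta$,
\[
 |\pa_w^\eta\Phi_\ell[J](t,w)|\le C_\eta^{\ell+1}
 \big(\omega\sqrt{\ell t}\,\big)^\ell\,t^{-|\eta|/2}\,\Gamma_t(w).
\]
\end{lemma}

\begin{proof}
Let $\cP_{k,n}$ be the space of functions of $(t,w)$ whose Fourier
transform in $w$ is
\[
 \sum_{|\nu|\le n}c_\nu\,t^{(k+|\nu|)/2}\,\xi^\nu e^{-tA_J\xi\cdot\xi},
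 \qquad\text{with the norm}\quad\sum_\nu|c_\nu|\sqrt{|\nu|!}\,.
\]
On the Fourier side, $\pa_j$ and $w_j$ become $i\xi_j$ and $i\pa_{\xi_j}$.
Therefore
\[
 \pa_j:\cP_{k,n}\to\cP_{k-1,n+1}\qquad\text{and}\qquad
 w_j:\cP_{k,n}\to\cP_{k+1,n+1}
\]
have norm at most $C\sqrt{n+1}$. For $\ell\ge1$, the Duhamel operator
$F\mapsto\int_0^te^{(t-\tau)L_0}F(\tau)\,d\tau$ maps $\cP_{\ell-2,n}$ to
$\cP_{\ell,n}$ and multiplies $c_\nu$ by $2/(\ell+|\nu|)$. Its norm is at
most $2/\ell$.

For $1\le m\le\ell$, the operator $L_m$ is a sum of at most $C^m$ terms
$J_{\alpha\beta}w^\beta\pa^\alpha$, with $|\beta|-|\alpha|=m-2$ and
$|\beta|+|\alpha|\le m+2\le3m$. It thus maps $\cP_{\ell-m,3(\ell-m)}$ to
$\cP_{\ell-2,3\ell}$ with norm at most $\omega^m(C\sqrt\ell)^{m+2}$. The
Duhamel operator cancels two of the factors $\sqrt\ell$. We conclude that
$\Phi_\ell\in\cP_{\ell,3\ell}$ and
\[
 \|\Phi_0\|=1,\qquad
 \|\Phi_\ell\|\le\sum_{m=1}^\ell\big(C_1\omega\sqrt\ell\,\big)^m
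 \|\Phi_{\ell-m}\| .
\]
By induction, $\|\Phi_\ell\|\le(2C_1\omega\sqrt\ell)^\ell$. Finally,
moving the contour to $\RR^N+i\eps w$, with $\eps$ small and structural,
gives
\[
 \Big|\int e^{iw\cdot\xi}\xi^\nu e^{-A_J\xi\cdot\xi}\,d\xi\Big|
 \le C^{|\nu|+1}\sqrt{|\nu|!}\;e^{-c|w|^2}.
\]
We apply this inequality, after a dilation, to the terms of
$\pa^\eta\Phi_\ell\in\cP_{\ell-|\eta|,3\ell+|\eta|}$.
\end{proof}

We next differentiate with respect to the center.

\begin{lemma}\label{lem.zder}
Let $r=\mu+\theta$, $\omega=\omega_r<\infty$, and $\ell=k+|\nu|\le\mu$.
Then
\begin{equation}\label{eq.zder}
 |\pa_z^\nu\pa_w^\eta\Phi_k(z;t,w)|
 \le C_\eta^{\ell+1}\,\nu!\,\omega^\ell(kt)^{k/2}t^{-|\eta|/2}\,\Gamma_t(w),
\end{equation}
\begin{equation}\label{eq.zhol}
 |\pa_z^\nu\Phi_k(z;t,w)-\pa_z^\nu\Phi_k(z';t,w)|
 \le C^{\mu+1}\nu!\,\omega^{\ell+\theta}|z-z'|^\theta(kt)^{k/2}\,\Gamma_t(w).
\end{equation}
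\end{lemma}

\begin{proof}
We give the jets of weight at most $\ell$ the norm
$\|J\|=\max\omega^{-m(\alpha,\beta)}|J_{\alpha\beta}|$. Let $\mathcal N$
be the $\eps_0$-neighborhood of $\{J(z):z\in\RR^N\}$. For $J\in\mathcal N$
and $\zeta\in\CC^N$, let $J^\zeta$ be the jet at $\zeta$ of the
polynomials $\sum_\beta J_{\alpha\beta}w^\beta$, that is,
\[
 J^\zeta_{\alpha\beta}=\sum_{\beta'}\binom{\beta+\beta'}{\beta}
 J_{\alpha,\beta+\beta'}\,\zeta^{\beta'} .
\]
Summing a geometric series shows that $J^\zeta$ is $C\omega$-bounded if
$\max|\zeta_i|\le c/\omega$. By Lemma \ref{lem.hermite} and Cauchy's
inequalities, the holomorphic function
\[
 \Psi[J]:=\pa_\zeta^\nu\pa_w^\eta\Phi_k[J^\zeta](t,w)\big|_{\zeta=0}
\]
is bounded on $\mathcal N$ by the right-hand side of \eqref{eq.zder}. The
entries of weight at most $k$ of $J(z+\zeta)$ and of $J(z)^\zeta$ have the
same derivatives of order at most $|\nu|$ at $\zeta=0$. Hence
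$\Psi[J(z)]=\pa_z^\nu\pa_w^\eta\Phi_k(z;t,w)$, which proves
\eqref{eq.zder}. We also have
\[
 |\Psi[J(z)]-\Psi[J(z')]|\le C\,\|J(z)-J(z')\|\,\sup_{\mathcal N}|\Psi| .
\]
This follows from Cauchy's inequality on a complex line if
$\|J(z)-J(z')\|\le\eps_0/2$, and is trivial otherwise. Now
\eqref{eq.zhol} follows from \eqref{eq.holder}.
\end{proof}

The expansion at an arbitrary center is obtained from the one at $y$ by
Taylor's formula.

\begin{lemma}\label{lem.center}
We have
\[
 u^z_\ell(t,x,y)=\sum_{k+|\nu|=\ell}\frac{(y-z)^\nu}{\nu!}\,
 \pa_z^\nu\Phi_k(z;t,x-y).
\]
\end{lemma}

\begin{proof}
Both sides depend only on the jet of weight at most $\ell$ at $z$, so we
may replace the coefficients by polynomials. Let $Y=y-z$ and $w=x-y$. By
the definition of $\Phi_k$, the formal power series in $s$ given by
$U=\sum_ks^k\Phi_k(z+sY;t,w)$ satisfies $U|_{t=0}=\delta_0$ and
\[
 \pa_tU=\sum_\alpha s^{2-|\alpha|}a_\alpha(z+sY+sw)\pa_w^\alpha U
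       =\sum_ms^mL_m^zU,
\]
because $Y+w=x-z$. The coefficients of $U$ therefore solve \eqref{eq.u}.
The coefficient of $s^\ell$ is the right-hand side of the asserted
formula.
\end{proof}

\section{Error estimates}\label{sec.error}

We now prove the upper bounds, first for the kernel of the error and then
for its norm between weighted Sobolev spaces.

\subsection{Pointwise estimates}
\begin{proof}[Proof of Theorem \ref{thm.upper}]
Let $\omega=\omega_r$ and $w=x-y$. Since $r\ge\vartheta$, factors
$C^{\mu+1}$ can be absorbed into $C^r$.

We begin with $z=y$. The function
$U=\cG_t^{[\mu,y]}(x,y)=\sum_{k\le\mu}\Phi_k(y;t,w)$ is smooth in
$(t,x)$. By \eqref{eq.u}, it satisfies $(\pa_t-L)U=-F$, where
\[
 F=\sum_{k=0}^\mu\sum_{|\alpha|\le2}R_{\alpha,\mu-k}\,\pa_w^\alpha\Phi_k(y;t,w),
 \qquad
 R_{\alpha,j}:=a_\alpha(x)-\sum_{m(\alpha,\beta)\le j}
 J_{\alpha\beta}(y)w^\beta .
\]
Let $j=\mu-k$. If $j\ge2-|\alpha|$, Taylor's formula and \eqref{eq.holder}
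give
\[
 |R_{\alpha,j}|\le C^{\mu+1}\omega^{j+\theta}|w|^{j+\theta-2+|\alpha|}.
\]
If $j<2-|\alpha|$, then $|R_{\alpha,j}|\le M$ and
$k-|\alpha|\ge\mu-1\ge r-2$. Lemma \ref{lem.hermite} and
\eqref{eq.absorb} apply in both cases, and yield
\begin{equation}\label{eq.F}
 |F(t,x,y)|\le\big(C\omega\sqrt r\,\big)^r\,t^{r/2-1}\,\Gamma_t(w).
\end{equation}
For fixed $y$ and $0<\eps<t$, Duhamel's formula gives
\[
 U(t)=e^{(t-\eps)L}U(\eps)-\int_\eps^te^{(t-\tau)L}F(\tau)\,d\tau .
\]
As $\eps\to0$, the term $\Phi_0$ of $U(\eps)$ is an approximate identity
at $y$, and the other terms tend to zero in $L^1$. Hence
$\cG_t(\cdot,y)-U(t)=\int_0^te^{(t-\tau)L}F(\tau)\,d\tau$. The estimate
\eqref{eq.upper} for $z=y$ follows from \eqref{eq.gauss}, \eqref{eq.F},
and \eqref{eq.absorb}.

For general $z$, Lemma \ref{lem.center} gives
\[
 \cG_t^{[\mu,y]}-\cG_t^{[\mu,z]}=\sum_{k=0}^\mu\Big(\Phi_k(y;t,w)
 -\sum_{|\nu|\le\mu-k}\frac{(y-z)^\nu}{\nu!}\pa_z^\nu\Phi_k(z;t,w)\Big).
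\]
By Taylor's formula and \eqref{eq.zhol}, the $k$th summand is bounded by
\[
 (C\omega)^r|y-z|^{r-k}(kt)^{k/2}\,\Gamma_t(w).
\]
We use $|y-z|\le\kappa|w|$ and \eqref{eq.absorb} to complete the proof.
\end{proof}

\subsection{Estimates in weighted Sobolev spaces}
By \eqref{eq.omega}, $L$ is of Gevrey class $\sigma$ if, and only if,
$\omega_r\le Cr^{\sigma-1}$ for $r\ge1$. It is enough to check this for
$r=n-\frac12$, $n\ge2$. In this subsection the constants may depend on
$L,z,p,a,m,k$.

\begin{proof}[Proof of Corollary \ref{cor.Gevrey}(i)]
Let $T_\ell$ be the operator with kernel $u_\ell^{z(x,y)}(t,x,y)$, written
as $T_\ell f(x)=\int k_\ell(x,w)f(x-w)\,dw$. We express $k_\ell$ by Lemma
\ref{lem.center}. The function $y-z=x-w-z(x,x-w)$ vanishes for $w=0$ and
has bounded derivatives of positive order. Hence it is $O(|w|)$, and so are
all its derivatives in $x$. Leibniz' rule, \eqref{eq.zder}, and
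\eqref{eq.absorb} now give, for $\beta$ and $\eta$ in any fixed finite
set,
\[
 |\pa_x^\beta\pa_w^\eta k_\ell(x,w)|\le C^{\ell+1}
 \big(\ell^{\sigma-1/2}\sqrt t\,\big)^\ell\,t^{-|\eta|/2}\,\Gamma_t(w).
\]
We differentiate $T_\ell f$ up to $m+k$ times and integrate by parts in
$w$ at most $k$ times, so that no more than $m$ derivatives fall on $f$.
Young's inequality gives
\begin{equation}\label{eq.T}
 \|T_\ell\|_{W_a^{m,p}\to W_a^{m+k,p}}\le C^{\ell+1}
 \big(\ell^{\sigma-1/2}\sqrt t\,\big)^\ell\,t^{-k/2}.
\end{equation}

Let $E_n=e^{tL}-\sum_{\ell<n}T_\ell$ and $\delta=n^{\sigma-1/2}\sqrt t$.
We must bound the norm of $E_n$ by $C^n\delta^nt^{-k/2}$. If
$\delta\ge1$, this follows from \eqref{eq.mapping} and \eqref{eq.T}. If
$\delta<1$, we put $n'=2(n+m)$ and write
$E_n=\sum_{n\le\ell<n'}T_\ell+E_{n'}$. The sum satisfies the required
bound by \eqref{eq.T}. Moreover,
\[
 \|E_{n'}\|_{L^p_a\to L^p_a}\le C^n\delta^{n'},\qquad
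 \|E_{n'}\|_{L^p_a\to W_a^{2(m+k),p}}\le C^nt^{-m-k},
\]
the first by Theorem \ref{thm.upper}, and the second by \eqref{eq.mapping}
and \eqref{eq.T}. The inequality
$\|f\|^2_{W_a^{j,p}}\le C\|f\|_{L_a^p}\|f\|_{W_a^{2j,p}}$ then gives
\[
 \|E_{n'}\|_{L^p_a\to W_a^{m+k,p}}\le C^n\delta^{n+m}t^{-(m+k)/2}.
\]
Since $\delta^mt^{-m/2}=n^{(\sigma-1/2)m}\le C^n$, this proves
\eqref{eq.Gevrey}. For the stated choice of $n$ and small $t$ we have
$C\delta\le1/e$, which gives the last assertion.
\end{proof}

\begin{remark}
For analytic $L$, the bootstrap scheme of \cite{CMN,LPP} converges
exponentially if the order grows with the number of steps. Fix $T>0$, let
$t=T/j$, and choose $n$ as in Corollary \ref{cor.Gevrey}, so that
$\|E_n\|\le Ce^{-cj}$ on $W_a^{m,p}$. Expanding $(e^{tL}-E_n)^j$ gives
\[
 \big\|e^{TL}-(\cG_{T/j}^{[n-1,z]})^j\big\|
 \le C\big((1+C\|E_n\|)^j-1\big)\le Ce^{-cj}.
\]
\end{remark}

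\section{Inverse estimates}\label{sec.inverse}

In this section we recover the regularity of $L$ from the error. We take
$z=x$ and $r=\mu+\theta$ with $0<\theta<1$, and we assume that the
$J_{\alpha\beta}$ of weight at most $\mu$ are bounded and continuous. The
constants may now depend on $\theta$, but they are locally bounded in
$\theta\in(0,1)$. We set
\[
 E_\rho(t):=\cG_t-\sum_{\ell<\rho}u_\ell^x(t),\qquad
 h_\beta(t,x):=\int\cG_t(x,y)(y-x)^\beta\,dy,\quad|\beta|\le2 .
\]

\subsection{Moments of the Green's function}
The Taylor coefficients in $t$ of the moments $h_\beta$ solve an elliptic
system, and the coefficients of $L$ are among them.

\begin{lemma}\label{lem.f}
There are universal polynomials $f_{k,\beta}$ in the entries of $J(x)$,
homogeneous of weight $2k-|\beta|$, such that $f_{1,\beta}=\beta!\,a_\beta$
and
\begin{equation}\label{eq.rec}
 f_{k+1,\beta}=\sum_{|\alpha|\le2}\ \sum_{\eta\le\alpha,\ \eta\le\beta}
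 \binom\beta\eta\frac{\alpha!}{(\alpha-\eta)!}\,
 a_\alpha\,\pa^{\alpha-\eta}f_{k,\beta-\eta}
\end{equation}
whenever $2k+2-|\beta|\le\mu$. For $0<\rho\le\mu+1$,
\begin{equation}\label{eq.peano}
 h_\beta(t)=\sum_{2k-|\beta|<\rho}\frac{t^k}{k!}f_{k,\beta}+E_\rho^\beta(t).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $L\in\LL_\gamma$, and put
\[
 f_{k,\beta}(x):=L^k\big[(\cdot-x)^\beta\big](x)
 =\pa_\zeta^\beta\big(e^{-\zeta\cdot x}L^ke^{\zeta\cdot x}\big)\big|_{\zeta=0}.
\]
Conjugation by $e^{\zeta\cdot x}$ turns $L$ into
$\sum a_\alpha(\pa+\zeta)^\alpha$. This gives \eqref{eq.rec}, and the
homogeneity follows by induction. Iterating
$e^{tL}\varphi=\varphi+\int_0^te^{\tau L}L\varphi\,d\tau$ shows that
$h_\beta\sim\sum t^kf_{k,\beta}/k!$ as $t\to0$. Theorem \ref{thm.upper}
gives a second asymptotic expansion of $h_\beta$, with terms
$\int u_\ell^x(t,x,y)(y-x)^\beta dy$. By \eqref{eq.homog}, such a term is
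a multiple of $t^{(\ell+|\beta|)/2}$. It therefore equals
$t^kf_{k,\beta}/k!$ if $\ell+|\beta|=2k$, and it vanishes if
$\ell+|\beta|$ is odd.

For $\ell\le\mu$, these identities involve only the jet of weight at most
$\mu$ at $x$, and so does \eqref{eq.rec} in the stated range. They remain
true for general $L$, as we see by choosing a smooth elliptic operator with
the same jet.
\end{proof}

\subsection{Regularity of the coefficients}
The main step is the following proposition.

\begin{proposition}\label{prop.inverse}
Let $V\ge1$, and assume that
\begin{equation}\label{eq.hyp}
 |E_\rho^\beta(t)|_t\le\big(V\sqrt{\rho t}\,\big)^\rho\,t^{|\beta|/2}
\end{equation}
for $\rho\in\{1,\dots,\mu\}\cup\{r\}$, $|\beta|\le2$, and $0<t\le1$. Then
$\omega_r\le CV$.
\end{proposition}

\begin{proof}
The operator with coefficients $V^{|\alpha|-2}a_\alpha(x/V)$ still
satisfies \eqref{eq.structure}. Its Green's function is
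$V^{-N}\cG_{t/V^2}(x/V,y/V)$, and the terms $u_\ell^x$ transform in the
same way. It therefore satisfies \eqref{eq.hyp} with $V=1$. Since entries
of weight $m$ are divided by $V^m$, it suffices to treat the case $V=1$.

\smallskip
{\em Step 1.} Let $k\ge1$, $|\beta|\le2$, and $q:=2k-|\beta|\le\mu$. We
claim that
\begin{equation}\label{eq.base}
 \|f_{k,\beta}\|_{C^\lambda}\le C^{q+1}q!,\qquad
 \lambda:=\min(r-q,\,1+\theta)\in\{\theta,1+\theta\}.
\end{equation}
Let $\rho=\min(q+2,r)$, which is one of the exponents in \eqref{eq.hyp}.
For every $\eta\le\beta$, the polynomial in the expansion \eqref{eq.peano}
of $h_\eta$ has degree at most $k$. For $\eta=\beta$, it contains the term
$t^kf_{k,\beta}/k!$. For $0<t\le1/2$ we consider the difference quotients
\[
 \Delta_t\varphi:=(k/t)^k\sum_{j=0}^k(-1)^{k-j}\binom kj\varphi(t+jt/k),
 \qquad v(t):=\Delta_th_\beta .
\]
On polynomials of degree at most $k$, $\Delta_t$ is the $k$th derivative.
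As $\rho>q$, it follows from \eqref{eq.hyp} that $v(t)\to f_{k,\beta}$ in
$L^1_{\rm loc}$ when $t\to0$.

Let $s=t/8$. The semigroup property gives, for $\tau>s$,
\[
 h_\beta(\tau,x)=\sum_{\eta\le\beta}\binom\beta\eta
 \int\cG_s(x,y)(y-x)^{\beta-\eta}h_\eta(\tau-s,y)\,dy .
\]
Consequently,
\begin{equation}\label{eq.diff}
 v(t)-v(t/4)=\sum_{\eta\le\beta}\binom\beta\eta
 \int\cG_s(x,y)(y-x)^{\beta-\eta}\psi_\eta(y)\,dy,
\end{equation}
where $\psi_\eta=(\Delta_t-\Delta_{t/4})\,h_\eta(\cdot-s)$. The functional
$\Delta_t-\Delta_{t/4}$ annihilates the polynomial part of $h_\eta$. So
$\psi_\eta$ is a linear combination of the functions $E_\rho^\eta(\tau)$
with $t/8\le\tau\le2t$, and the absolute values of the coefficients add up
to at most $(Ck/t)^k$. Since $k^k\rho^{\rho/2}\le(q+2)^{q+2}$, we obtain
\[
 |\psi_\eta|_t\le C^{q+1}q!\;t^{(\rho+|\eta|)/2-k}.
\]
We differentiate \eqref{eq.diff} in $x$ and use \eqref{eq.gauss} and
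$\rho-q\ge\lambda$. This gives
\[
 \|\nabla^j(v(t)-v(t/4))\|_\infty\le C^{q+1}q!\;t^{(\lambda-j)/2},
 \qquad j=0,1,2 .
\]
Also $\|v(1/2)\|_{C^2}\le C^{q+1}q!$ by \eqref{eq.gauss}. We now sum over
$t=4^{-i}/2$, $i\ge0$. To estimate an increment between $x$ and $x'$, we
split the sum at $\sqrt t=|x-x'|$. Both parts are geometric series,
because $\lambda\in(0,2)$ is not an integer. This proves \eqref{eq.base}.
The case $q=0$ gives $\|A\|_{C^\theta}\le C$, so that \eqref{eq.schauder}
is available.

\smallskip
{\em Step 2.} Let $0<\eps,\tau\le1$. For $j\ge0$, $k\ge1$, and
$|\beta|\le2$ with {\em total weight} $m:=j+2k-|\beta|\le\mu$, we put
\[
 D(j,k,\beta):=\eps^j\,\frac{\tau^m}{m!}\,
 \max_{|\nu|=j}\|\pa^\nu f_{k,\beta}\|_{C^\theta}.
\]
By \eqref{eq.base} we can fix $\tau$, independently of $\mu$, so that
\begin{equation}\label{eq.D01}
 \sum_{k,\beta}D(0,k,\beta)\le C,\qquad\sum_{k,\beta}D(1,k,\beta)\le C\eps .
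\end{equation}
Suppose that $(j+2,k,\beta)$ has total weight $m\le\mu$, and apply
$\pa^\nu$, $|\nu|=j$, to \eqref{eq.rec}. In Leibniz' rule, let $i$ be the
number of derivatives that fall on $a_\alpha=f_{1,\alpha}/\alpha!$. The
terms with $i=0$ and $|\alpha-\eta|=2$ add up to the principal part of $L$
applied to $\pa^\nu f_{k,\beta}$. In each of the other terms, the two
factors have total weights $m_1\ge i$ and $m-m_1\ge j-i$. The Leibniz
coefficients for a given $i$ add up to $\binom ji\le\binom m{m_1}$. Since
$C^\theta$ is a Banach algebra, \eqref{eq.schauder} gives
\begin{multline}\label{eq.D}
 D(j+2,k,\beta)\le C\eps^2\big(D(j,k+1,\beta)+D(j,k,\beta)\big)\\
 +C\sideset{}{'}\sum_{i,\alpha,\eta}\eps^{2-|\alpha-\eta|}\,
 D(i,1,\alpha)\,D(j-i+|\alpha-\eta|,k,\beta-\eta),
\end{multline}
where the prime excludes the terms with $i=0$ and $|\alpha-\eta|=2$. At
most $j+1$ derivatives occur on the right. By induction on $j$, all the
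$D(j,k,\beta)$ are finite.

Let $S(\eps)$ be the sum of the $D(j,k,\beta)$ with $j\ge1$. A product in
\eqref{eq.D} that carries no factor $\eps$ has $i\ge1$ and
$|\alpha-\eta|=2$, so both of its factors occur in $S$. Summing
\eqref{eq.D} and using \eqref{eq.D01}, we find
\[
 S\le C_2\big(\eps(1+S)^2+S^2\big),
\]
with $C_2\ge1$ independent of $\mu$ and $\eps$. This inequality excludes
the value $S=1/(2C_2)$ for $\eps\le\eps_1:=1/(20C_2^2)$. But $S$ is a
polynomial in $\eps$ that vanishes at $0$. Hence $S(\eps_1)\le1$. Taking
$k=1$, we conclude that
\[
 \|\pa^\nu a_\alpha\|_{C^\theta}\le C^{m+1}m!,\qquad m=m(\alpha,\nu)\le\mu .
\]
Since $m!\le C^m\nu!$, this gives $\omega_r\le C$.
\end{proof}

Lemma \ref{lem.moment} yields \eqref{eq.hyp} only when a pointwise bound
is already known. We overcome this by an iteration.

\begin{proof}[Proof of Theorem \ref{thm.inverse}]
The bound $W_r\le C\omega_r$ follows from Theorem \ref{thm.upper}. That
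theorem also shows that $K_1,\dots,K_\mu$ are finite under our
assumptions. It remains to prove that $\omega_r\le CW$ when
$W:=W_r<\infty$.

Let $r_0=\max(\mu,\vartheta)$ and $r_{i+1}=(r+r_i)/2$. For $i\ge1$ we have
$E_{r_i}=E_r$ and $r_i-\mu\in[\theta/2,\theta]$. Thus Proposition
\ref{prop.inverse} holds for these exponents with a common constant. Put
$\Omega_i=\omega_{r_i}$.

Since $\Omega_0<\infty$, Theorem \ref{thm.upper} gives
$|E_r|\le Ht^{r_0/2}\Gamma_t$ for some finite $H$. (When $\mu\ge1$, write
$E_r=E_\mu-u_\mu^x$; the last term satisfies this bound because the jet of
weight at most $\mu$ is bounded.) Lemma \ref{lem.moment} then gives
\eqref{eq.hyp} with $r_1$ in place of $r$ and some finite $V$. Hence
$\Omega_1<\infty$.

Assume that $i\ge1$ and $\Omega_i<\infty$. By Theorem \ref{thm.upper} and
Lemma \ref{lem.moment},
\begin{align*}
 t^{-|\beta|/2}|E_r^\beta(t)|_t
 &\le C\big(W\sqrt{rt}\,\big)^{r/2}\big(C\Omega_i\sqrt{r_it}\,\big)^{r_i/2},\\
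 t^{-|\beta|/2}|E_j^\beta(t)|_t
 &\le C\big(W\sqrt{jt}\,\big)^{j/2}\big(C\Omega_i\sqrt{jt}\,\big)^{j/2},
 \qquad1\le j\le\mu .
\end{align*}
As $r_i\le r\le2r_{i+1}$, this is \eqref{eq.hyp} with $r_{i+1}$ in place
of $r$ and $V=C(W+\sqrt{W\Omega_i})$. Therefore
\[
 \Omega_{i+1}\le C\big(W+\sqrt{W\Omega_i}\,\big)\le C'W+\Omega_i/2 .
\]
It follows that $\limsup\Omega_i\le2C'W$. Letting $r_i\to r$ in
\eqref{eq.omega}, we obtain $\omega_r\le2C'W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.Gevrey}(ii)]
We have $K_{n-1/2}\le K_n\le C^nn!^{\sigma-1/2}$. Hence
$W_{n-1/2}\le Cn^{\sigma-1}$ for $n\ge2$, and Theorem \ref{thm.inverse}
gives $\omega_{n-1/2}\le Cn^{\sigma-1}$.
\end{proof}

\section{Lower bounds and divergence}\label{sec.lower}

In this final section we prove Theorem \ref{thm.lower} and give the two
examples. Until the examples, $L\in\LL_\gamma$ has a non-constant matrix
$A$, the function $z$ is admissible, and the constants may depend on $L$
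and $z$.

\subsection{The terms of highest degree}
For $x\in\RR^N$, let $Z=\pa_yz(x,x)$, and put
\[
 \lambda_n(x,w):=u_n^x(1,\,x+Zw,\,x+Zw-w).
\]
We define polynomials $D_j(x,w)$, homogeneous of degree $j$ in $w$, by the
Taylor expansion
\[
 d(x+Zw,\,x+Zw-w)^2\sim g_x(w)+\sum_{j\ge3}D_j(x,w).
\]

\begin{lemma}\label{lem.top}
We have $\lambda_n(x,w)=v_0(x,x)P_n(x,w)e^{-g_x(w)/4}$, where
$P_n(x,\cdot)$ is a polynomial of degree at most $3n$ whose part of degree
$3n$ is $(-D_3/4)^n/n!$. If $D_3(x,\cdot)=0$ and $n$ is even, then
$P_n(x,\cdot)$ has degree at most $2n$, and its part of degree $2n$ is
$(-D_4/4)^{n/2}/(n/2)!$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm.upper} with center $x$, and by \eqref{eq.homog},
\[
 s^N\cG_{s^2}(x+sZw,\,x+sZw-sw)\sim\sum_ns^n\lambda_n(x,w),\qquad s\to0 .
\]
By \eqref{eq.MP}, the same function has the expansion
\[
 v_0(x,x)\,e^{-g_x(w)/4}\,\exp\Big(-\frac14\sum_{j\ge3}s^{j-2}D_j\Big)
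 \sum_{j\ge0}s^jV_j(w),
\]
where $V_0=1$ and $V_j$ is a polynomial of degree at most $j$. A
contribution to the coefficient of $s^n$ that contains $i$ factors $D_j$
has degree at most $n+2i$. We have $i\le n$, with equality only for
$D_3^n$. If $D_3=0$, then $i\le n/2$, with equality only for $D_4^{n/2}$.
\end{proof}

\begin{lemma}\label{lem.rigid}
Under either assumption of Theorem \ref{thm.lower}(i), $D_4$ does not
vanish identically. If $z=x$, then $D_3$ does not vanish identically.
\end{lemma}

\begin{proof}
We first show that $g_x(w)$ cannot be constant, for every $w$, along all
the lines of direction $w$. Otherwise $g_x(y-x)=g_y(y-x)$ for all $x,y$.
For fixed $x,x'$ we would then have
\[
 g_x(y-x)-g_{x'}(y-x')=g_y(y-x)-g_y(y-x')=O(|y|),\qquad|y|\to\infty,
\]
because $g$ is bounded. This forces $g_x=g_{x'}$, contrary to our
assumption on $A$.

Comparing the distance with the energy of a straight segment, we get
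\[
 d(x+Zw,\,x+Zw-w)^2\le\int_0^1g_{x+Zw-\tau w}(w)\,d\tau .
\]
The cubic terms in $w$ of the two sides must agree, since they are odd.
Writing $\pa_v$ for the derivative in $x$ along a constant vector $v$, we
obtain
\[
 D_3(x,w)=\pa_{Zw-w/2}\,g_x(w),\qquad
 D_4(x,w)\le\frac12\int_0^1\pa^2_{Zw-\tau w}\,g_x(w)\,d\tau .
\]
If $z=x$, then $Z=0$, and $D_3\equiv0$ is excluded by the first paragraph.

Suppose that $D_4\equiv0$. If $Z$ is scalar at every point, then
$\pa_w^2g_x(w)\ge0$. So $g_x(w)$ is convex and bounded, hence constant,
along the lines of direction $w$, and we have excluded this. If $A$
depends only on $x_1$, we find in the same way that $g_x(w)$ is convex in
$x_1$ whenever $w_1\ne0$. Then $g$ is constant, again a contradiction.
\end{proof}

\subsection{Lower bounds for the error}
\begin{proof}[Proof of Theorem \ref{thm.lower}]
(i) Let $T_n(t)$ be the operator with kernel $u_n^{z(x,y)}(t,x,y)$. It is
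the difference of two consecutive errors, so
$\limsup_{t\to0}t^{-n/2}\|T_n(t)\|_p\le K_n$. Fix $x_0$, and conjugate
$t^{-n/2}T_n(t)$ by the dilation $x=x_0+\sqrt t\,X$, which does not change
its norm. By \eqref{eq.homog}, the resulting kernels converge locally
uniformly to $\lambda_n(x_0,X-Y)$. Testing on bounded functions of compact
support, we see that convolution with $\lambda_n(x_0,\cdot)$ has norm at
most $K_n$ on $L^p$.

By Lemma \ref{lem.rigid}, we can choose $x_0$ so that $D_3(x_0,\cdot)\ne0$
or $D_4(x_0,\cdot)\ne0$, and we can arrange the former if $z=x$. If
$D_3(x_0,\cdot)\ne0$, Lemma \ref{lem.top} and \eqref{eq.cheb} give
\[
 \sup_{|w|\le\sqrt n}|P_n(x_0,w)|\ge c^nn^{3n/2}/n! .
\]
If $D_3(x_0,\cdot)=0$ and $n$ is even, they give the lower bound
$c^nn^n/(n/2)!$. Both quantities are at least $c^n\sqrt{n!}$. We conclude
by Lemma \ref{lem.test}(ii) with $t=1$.

\smallskip
(ii) From now on $z=x$. By \eqref{eq.homog} and Lemma \ref{lem.top},
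\begin{equation}\label{eq.poly}
 \cG_t^{[\mu,x]}(x,y)=\Pi_x(y)\,e^{-g_x(x-y)/4t},
\end{equation}
where $\Pi_x$ is a polynomial of degree at most $3\mu$. In the variable
$w=x-y$, its part of degree $3\mu$ is
$t^{-N/2}v_0(x,x)(-D_3(x,w)/4t)^\mu/\mu!$. By Lemma \ref{lem.rigid}, there
is a ball $U$ on which $\sup_{|w|=1}|D_3(x,w)|\ge c$. For $x\in U$,
\eqref{eq.cheb} gives
\[
 \sup_{B(x,\sqrt{\mu t})}|\Pi_x|\ge c^\mu\frac{(\mu t)^{3\mu/2}}{t^\mu\mu!}
 \ge\big(c\sqrt{\mu t}\,\big)^\mu,
\]
and Lemma \ref{lem.test}(ii) applies.

\smallskip
(iii) Let $E=\cG_t-\cG_t^{[\mu,x]}$. By (ii), there is $M_0$ such that
$\|E\|_p\ge t^N2^\mu-C\ge1$ when $\mu\ge M_0/t$ and $t$ is small. We may
thus assume that $\mu\le M_0/t$. The idea is that $\cG_t(x,y)$ depends
much less on $x$, for distant $y$, than the Gaussian in \eqref{eq.poly}
does, and that a polynomial of this degree cannot make up the difference.

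Choose a unit vector $e$, balls $U_1,U_2$, and $c_0>0$ such that
$g_{x_1}(e)\ge g_{x_2}(e)+c_0$ for all $x_i\in U_i$. Let $R$ be large,
with $U_i\subset B(0,R)$. Until $R$ is fixed, the constants $C$ do not
depend on it. Put $\eps(x)=\sup_{|y|\le2R}|E(x,y)|$. Take $x_i\in U_i$,
let $\eps=\max_i\eps(x_i)$, and suppose that $\eps\le1$.

By \eqref{eq.gauss}, $|\Pi_{x_1}|\le e^{C/t}$ on $B(x_1,1)$. By
\eqref{eq.MP}, $\Pi_{x_2}(x_2)\ge1$ for small $t$. Since
$(CR)^{3\mu}\le e^{CR/t}$, it follows from \eqref{eq.cheb} that there is
a point $y$ with $|y-Re|\le1$ such that
\[
 |\Pi_{x_1}(y)|\le e^{CR/t},\qquad|\Pi_{x_2}(y)|\ge e^{-CR/t}.
\]
We have $g_{x_i}(x_i-y)=R^2g_{x_i}(e)+O(R)$, while
$|d(x_1,y)^2-d(x_2,y)^2|\le CR$ by the triangle inequality. So
\eqref{eq.Var} gives $\cG_t(x_2,y)\le e^{CR/t}\cG_t(x_1,y)$ for
$t\le t_0(R)$. Combining these facts with \eqref{eq.poly}, we obtain
\[
 e^{-(CR+R^2g_{x_2}(e)/4)/t}\le\cG_t(x_2,y)+\eps
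 \le e^{CR/t}\Big(e^{(CR-R^2g_{x_1}(e)/4)/t}+2\eps\Big).
\]
We now fix $R$ so that $c_0R^2/4\ge3CR+1$. The first term on the right is
then at most half of the left-hand side, and hence $\eps\ge e^{-C/t}$.
This conclusion is trivial if $\eps>1$.

Since $x_1$ and $x_2$ were arbitrary, $\eps(x)\ge e^{-C/t}$ on the whole
of one of the balls $U_1,U_2$. For $x$ in that ball and $|y|\le2R+1$, we
have
\[
 |\nabla_yE(x,y)|\le e^{C/t}(1+\eps(x))\le e^{C'/t}\eps(x).
\]
Here we have used \eqref{eq.cheb} for $\Pi_x$, and \eqref{eq.gauss} for
the adjoint of $L$. Thus $|E(x,\cdot)|\ge\eps(x)/2$ on a ball of radius
$e^{-C'/t}/2$ with center in $\overline{B(0,2R)}$. Lemma
\ref{lem.test}(i) completes the proof.
\end{proof}

\subsection{Two examples}
We end by showing that three features of Theorems \ref{thm.inverse} and
\ref{thm.lower} cannot be removed.

\begin{example}\label{ex.integer}
{\em Theorem \ref{thm.inverse} fails for $r=2$.} We use the familiar
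counterexample to Korn's inequality in $L^\infty$. Let $N=2$,
$L=\Delta+b\cdot\nabla$, and
\[
 b(x)=\chi(|x|)\log|x|\,(-x_2,x_1),
\]
where $\chi$ is a smooth cutoff equal to $1$ near $0$. The field $b$ is
H\"older continuous but not Lipschitz, so $\omega_2=\infty$. However,
$\operatorname{div}b=0$ and the symmetric part of $\nabla b$ is bounded.
Hence $|(b(y)-b(x))\cdot(y-x)|\le C|y-x|^2$.

Let $G_t$ be the kernel of $e^{t\Delta}$. We have
$\cG_t^{[1,x]}=e^{t\Delta}+t\,b\cdot\nabla e^{t\Delta}$. Applying
Duhamel's formula twice, we see that $(e^{tL}-\cG_t^{[1,x]})f(x)$ equals,
up to an operator of norm $O(t)$,
\begin{multline*}
 \int_0^t\!\!\int G_\tau(x-y)\,(b(y)-b(x))\cdot
 \nabla e^{(t-\tau)\Delta}f(y)\,dy\,d\tau\\
 =\int_0^t\!\!\int G_\tau(x-y)\frac{(b(y)-b(x))\cdot(y-x)}{2\tau}\,
 e^{(t-\tau)\Delta}f(y)\,dy\,d\tau .
\end{multline*}
This operator also has norm $O(t)$ on every $L^p$. Therefore $K_2<\infty$.
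\end{example}

\begin{example}\label{ex.gauge}
For $j\ge1$, let $\psi(x)=1+e^{-j}\cos(j^2x_1)$ and
$Lu=\psi^{-1}\Delta(\psi u)$. These operators satisfy \eqref{eq.structure}
uniformly in $j$, and
\[
 \cG_t(x,y)=\psi(x)^{-1}G_t(x-y)\psi(y).
\]
By the uniqueness of asymptotic expansions, $\cG_t^{[\mu,x]}$ is obtained
by replacing $\psi(y)$ with its Taylor polynomial of degree $\mu$ at $x$.
It follows that $K_{n-1/2}\le K_n\le(Cj^2/\sqrt n)^n$. The expansion thus
converges to $e^{tL}$ in operator norm, although $b$ and $a_0$ are not
constant. {\em The assumption on $A$ in Theorem \ref{thm.lower} is
therefore needed.}

Moreover, $b_1=2\pa_1\psi/\psi$ has complex poles within distance $2/j$ of
the real axis. Hence $\liminf_{r\to\infty}\omega_r\ge j/2$, whereas
$K_r^{1/r}\to0$. Since $j$ is arbitrary, {\em $W_r$ cannot be replaced by
$\max\{1,K_r^{1/r}/\sqrt r\}$ in \eqref{eq.twosided}.}
\end{example}

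\end{document}
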